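\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\pia}{\pi^{\mathbf{a}}}
\newcommand{\pib}{\pi^{\mathbf{b}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\udim}{\overline{\dim}}
\newcommand{\ldim}{\underline{\dim}}
\newcommand{\dimH}{\dim_{\mathrm H}}
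\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\Kak}[1]{(\mathrm{K}_{#1})}

\title[Self-affine codings without transversality]{Intermediate dimensions under self-affine codings without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pia$ be the coding map of an affine iterated function system $\{T_ix+a_i\}$ on $\R^d$, and let $E$ be a subset of the symbolic space. Z.~Feng proved that the intermediate dimensions of $\pia(E)$ are constant for almost every $\ba$ when $\|T_i\|<1/2$. We remove the norm assumption: for almost every $\ba$, all generalized intermediate dimensions of $\pia(E)$ simultaneously attain their maxima over the translations. The same holds for the Hausdorff and packing dimensions of analytic sets. The input is a Kakeya estimate in $\R^{d+1}$, which is due to Wang and Zahl for $d=2$ and follows from a recent manuscript of OpenAI for $d\ge3$. Conversely, our conclusion implies the Kakeya conjecture. Without Kakeya estimates, we also prove Feng's capacity formula under the sharp condition $\|T_i\|+\|T_j\|\le1$ for $i\ne j$, with no growth condition on the scale function.
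\end{abstract}

\maketitle

\section{Introduction}

Dimension results for self-affine sets with typical translations are usually proved by transversality, which requires the linear parts to have small norms. This paper is about what remains true when the norms are large.

Fix $m\ge2$ and invertible real $d\times d$ matrices $T_1,\dots,T_m$ with Euclidean operator norms $\|T_i\|<1$. Put $\Sigma=\{1,\dots,m\}^{\mathbb N}$. For $\ba=(a_1,\dots,a_m)\in\R^{dm}$, the \emph{coding map} of the system $\{z\mapsto T_iz+a_i\}_{i=1}^m$ is
\begin{equation}\label{eq:coding}
\pia(x)=a_{x_1}+T_{x_1}a_{x_2}+T_{x_1}T_{x_2}a_{x_3}+\cdots\qquad\text{for }x\in\Sigma,
\end{equation}
and $\pia(\Sigma)$ is the associated self-affine set. We write $\Leb^n$ for Lebesgue measure on $\R^n$.

Falconer \cite{Fal} determined the Hausdorff and box dimensions of $\pia(\Sigma)$ for $\Leb^{dm}$-a.e.\ $\ba$ when $\|T_i\|<1/3$, and Solomyak \cite{Sol} replaced $1/3$ by $1/2$. Under Solomyak's assumption, D.-J.~Feng, Lo and Ma \cite{FLM} proved that the Hausdorff, packing and box dimensions of $\pia(E)$ are almost surely constant for every analytic set $E\subset\Sigma$. Z.~Feng \cite{Feng} then treated the intermediate dimensions of Falconer, Fraser and Kempton \cite{FFK} and their generalization by Banaji \cite{Ban}, which we now recall. Sets whose dimensions are taken are always non-empty and bounded, and $|U|$ is the diameter of $U$.

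\begin{definition}
A \emph{scale function} is any map $\Phi\colon(0,1)\to(0,1)$ with $\Phi(r)\le r$. For $F\subset\R^d$ and $s\ge0$, let
\[
S^s_{\Phi,r}(F)=\inf\Big\{\sum_i|U_i|^s: F\subset\bigcup_iU_i,\ \Phi(r)\le|U_i|\le r\Big\}.
\]
The \emph{upper and lower $\Phi$-intermediate dimensions} of $F$ are
\begin{align*}
\udim_\Phi F&=\inf\{s\ge0:\limsup_{r\to0}S^s_{\Phi,r}(F)=0\},\\
\ldim_\Phi F&=\inf\{s\ge0:\liminf_{r\to0}S^s_{\Phi,r}(F)=0\}.
\end{align*}
\end{definition}

The choice $\Phi(r)=r^{1/\theta}$, $0<\theta\le1$, gives the $\theta$-intermediate dimensions, and $\theta=1$ gives the box dimensions. Only small $r$ matter, so Banaji's admissible functions are included. \emph{A formula in which $\dim_\Phi$ or a similar symbol carries no bar stands for two formulas, one for the upper and one for the lower dimensions.}

Feng introduced capacity dimensions $\dim_{C,\Phi}E$ (see Section~\ref{sec:cap}). He proved that $\dim_\Phi\pia(E)\le\dim_{C,\Phi}E$ for all $\ba$, with equality almost surely if $\|T_i\|<1/2$. Here $\Phi$ is either $r^{1/\theta}$ or an admissible function with
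\begin{equation}\label{eq:growth}
\lim_{r\to0}r^\eps\log\Phi(r)=0\qquad\text{for all }\eps>0.
\end{equation}
He also noted that, by a transversality lemma in \cite{BSS}, it suffices to assume $\|T_i\|+\|T_j\|<1$ for $i\ne j$.

For larger matrices the capacity formula can fail (Proposition~\ref{prop:sharp}). We show that the dimensions are still almost surely constant. Transversality is replaced by the following estimate, in which a \emph{$\delta$-tube} is the $\delta$-neighbourhood of a unit segment.

\begin{definition}
For an integer $p\ge1$, let $\Kak p$ be the following statement. For every $\eps>0$ there are $M\ge1$ and $c,\delta_0>0$ such that
\[
\Leb^{p+1}\Big(\bigcup_{\mathsf T\in\mathbb T}Y(\mathsf T)\Big)\ge c\,\delta^\eps\lambda^M\sum_{\mathsf T\in\mathbb T}\Leb^{p+1}(\mathsf T)
\]
whenever $0<\delta<\delta_0$, $0<\lambda\le1$, $\mathbb T$ is a family of $\delta$-tubes in the unit ball of $\R^{p+1}$ with $\delta$-separated directions, and the measurable sets $Y(\mathsf T)\subset\mathsf T$ satisfy $\Leb^{p+1}(Y(\mathsf T))\ge\lambda\Leb^{p+1}(\mathsf T)$.
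\end{definition}

By H\"older's inequality, $\Kak p$ follows, with $M=p+1$, from the Kakeya maximal inequality for such families,
\begin{equation}\label{eq:maximal}
\Big\|\sum_{\mathsf T\in\mathbb T}\mathbf 1_{\mathsf T}\Big\|_{L^{(p+1)/p}}\le C_\eps\delta^{-\eps}\Big(\sum_{\mathsf T\in\mathbb T}\Leb^{p+1}(\mathsf T)\Big)^{p/(p+1)}\qquad\text{for all }\eps>0.
\end{equation}
Thus $\Kak1$ is due to C\'ordoba \cite{Cor}. Statement $\Kak2$ is contained in Theorem~1.2 of Wang and Zahl \cite{WZ}; see also \cite{GWZ}. A recent manuscript of OpenAI \cite{OAI} presents a proof of Sogge's local smoothing conjecture in all dimensions. That conjecture implies \eqref{eq:maximal} through the Bochner--Riesz and restriction conjectures (see \cite{Tao} and \cite[Chapter~22]{Mat15}), and so gives $\Kak p$ for every $p$. We have not verified \cite{OAI}, and we keep $\Kak p$ visible in our main theorem.

\begin{theorem}\label{thm:max}
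Assume $\Kak d$. More generally, assume that $\R^d$ is a direct sum of subspaces $V_1,\dots,V_q$, each invariant under all the $T_i$, and that $\Kak{\dim V_l}$ holds for each $l$. Let $E\subset\Sigma$.
\begin{enumerate}[(i)]
\item For $\Leb^{dm}$-a.e.\ $\ba$, simultaneously for all scale functions $\Phi$,
\[
\ldim_\Phi\pia(E)=\max_{\bb\in\R^{dm}}\ldim_\Phi\pib(E)\quad\text{and}\quad\udim_\Phi\pia(E)=\max_{\bb\in\R^{dm}}\udim_\Phi\pib(E).
\]
\item If $E$ is analytic, then for $\Leb^{dm}$-a.e.\ $\ba$,
\[
\dimH\pia(E)=\max_{\bb\in\R^{dm}}\dimH\pib(E)\quad\text{and}\quad\dimP\pia(E)=\max_{\bb\in\R^{dm}}\dimP\pib(E).
\]
\end{enumerate}
\end{theorem}

By \cite{Cor,WZ} alone, the conclusions hold for \emph{all} contracting matrices in the plane. They also hold in every dimension for matrices that are simultaneously block diagonalizable with blocks of size at most two. Granting \cite{OAI}, they hold for all contracting matrices in all dimensions. In particular, if Falconer's formula for $\dimH\pia(\Sigma)$ is correct for one translation vector, then it is correct for almost all of them.

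For $d=1$ the maps $\pia$ factor through projections of $\R^m$ onto lines, so projection theorems apply. For $d\ge2$ we know of no earlier constancy theorem for general contracting matrices. Some input of Kakeya type is unavoidable: Proposition~\ref{prop:converse} deduces the Kakeya conjecture in $\R^{d+1}$ from the conclusion of Theorem~\ref{thm:max} for one tuple of similarities.

The proof starts from the linearity of \eqref{eq:coding} in $\ba$. For each $x\in E$, the graph of $\tau\mapsto\pi^{\ba+\tau\bb}(x)$ is a line in $\R^{d+1}$ with slope $\pib(x)$. A Kakeya estimate forces most slices of this family of lines to be as large as its set of slopes. The relation between Kakeya sets and sums $u+\tau v$ goes back to Bourgain \cite{Bou} and Katz and Tao \cite{KT}. Keleti and M\'ath\'e \cite{KM} showed that the Kakeya conjecture is equivalent to a lower bound for the Hausdorff dimension of a union of segments in terms of its set of directions. A $p$-adic maximality principle for Hausdorff dimensions of polynomial evaluations appears in Lou \cite{Lou}. K\"aenm\"aki and Shmerkin \cite{KS} applied planar Kakeya estimates in a different way to a class of overlapping self-affine sets.

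Our second theorem uses no Kakeya estimate. It extends the capacity formula to the boundary case, where transversality itself fails, and it removes \eqref{eq:growth}.

\begin{theorem}\label{thm:cap}
Let $E\subset\Sigma$.
\begin{enumerate}[(i)]
\item For every $\ba\in\R^{dm}$ and every scale function $\Phi$, $\dim_\Phi\pia(E)\le\dim_{C,\Phi}E$.
\item Assume $\|T_i\|+\|T_j\|\le1$ for all $i\ne j$. Then for $\Leb^{dm}$-a.e.\ $\ba$, simultaneously for all scale functions $\Phi$, $\dim_\Phi\pia(E)=\dim_{C,\Phi}E$.
\end{enumerate}
\end{theorem}

For $d\ge2$, no weaker condition on the norms suffices in (ii); see Proposition~\ref{prop:sharp}.

The method also removes \eqref{eq:growth} from the other two settings of \cite{Feng}, which build on \cite{BFF,Bur}. Let $P_V$ be the orthogonal projection of $\R^d$ onto $V\in G(d,p)$, and let $\gamma_{d,p}$ be the invariant probability measure on this Grassmannian. For $0<\alpha<1$, let $B_\alpha\colon\R^d\to\R^p$ be index-$\alpha$ fractional Brownian motion, and put $\Phi_\alpha(r)=\Phi(r^\alpha)^{1/\alpha}$. The dimension profiles $\dim^\zeta_\Phi$ are defined in Section~\ref{sec:cap}.

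\begin{theorem}\label{thm:other}
Let $E\subset\R^d$ be bounded.
\begin{enumerate}[(i)]
\item For all $V\in G(d,p)$ and all $\Phi$, $\dim_\Phi P_VE\le\dim^p_\Phi E$. For $\gamma_{d,p}$-a.e.\ $V$, equality holds simultaneously for all $\Phi$.
\item Almost surely, $\dim_\Phi B_\alpha(E)=\frac1\alpha\dim^{\alpha p}_{\Phi_\alpha}E$ simultaneously for all $\Phi$.
\end{enumerate}
\end{theorem}

Daw and Attia \cite{DA} give a projection theorem for general $\Phi$ with differently normalized profiles. The point of (i) beyond their statement is that one null set serves for every $\Phi$.

Section~\ref{sec:prelim} contains the definitions and the covering lemmas. Theorems~\ref{thm:max}, \ref{thm:cap} and \ref{thm:other} are proved in Sections~\ref{sec:max}, \ref{sec:capproof} and \ref{sec:other}. The two sharpness statements are proved in the final section.

\section{Preliminaries}\label{sec:prelim}

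We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if also $B\lesssim A$. Constants may depend on the matrices, the ambient dimensions and fixed exponents. They never depend on $\Phi$, on a scale, or on a measure $\mu$. We denote by $\Prob(X)$ the Borel probability measures on $X$ and by $f\mu$ the image of $\mu$ under $f$. For a finite word $I=i_1\cdots i_h$, let $[I]$ be its cylinder and $T_I=T_{i_1}\cdots T_{i_h}$. The first $h$ letters of $x$ form the word $x|h$, the longest common prefix of $x$ and $y$ is $x\wedge y$, and $\sigma$ is the left shift.

\subsection{Intermediate dimensions}
For $j\ge0$, let $\D_j$ be the family of half-open dyadic cubes of side $2^{-j}$. For integers $0\le k\le n$, put
\[
H^s_{k,n}(F)=\min\Big\{\sum_{j=k}^n2^{-js}\,\#\Gamma_j:\ \Gamma_j\subset\D_j,\ \Gamma_k\cup\dots\cup\Gamma_n\text{ covers }F\Big\}.
\]
This is non-increasing in $n$. The \emph{level} of $u\in(0,1)$ is the integer $j$ with $2^{-j-1}<u\le2^{-j}$. Given $\Phi$, let $k_r$ and $n_r$ be the levels of $r$ and $\Phi(r)$. The levels of the numbers in $[\Phi(r),r]$ are exactly $k_r,\dots,n_r$.

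If $u$ has level $j$, a set of diameter $u$ meets boundedly many cubes of $\D_j$, and each such cube is covered by boundedly many balls of diameter $u$. Hence
\begin{equation}\label{eq:dyadic}
S^s_{\Phi,r}(F)\approx H^s_{k_r,n_r}(F).
\end{equation}
Likewise, the image of a set of diameter $u$ under a fixed linear map is covered by boundedly many balls of diameter $u$. So $\dim_\Phi$ is invariant under invertible linear maps. It is also unchanged on taking closures, since the relevant covers are finite.

Call a family of positive numbers $A=(A^s_r)_{s\ge0,\,0<r<1}$ \emph{graded} if $A^s_r\le r^{s-t}A^t_r$ for $t\le s$. Let $\overline D(A)$ be the infimum of those $s$ with $\limsup_{r\to0}A^s_r=0$, and define $\underline D(A)$ with $\liminf$. The family $S^s_{\Phi,r}(F)$ is graded.

\begin{lemma}\label{lem:compare}
Let $A$ and $B$ be graded. Suppose that for all rationals $0\le t<s$ there are $c,C>0$ such that, for all small $r$, $A^s_r\ge C$ implies $B^t_r\ge c$. Then $\overline D(A)\le\overline D(B)$ and $\underline D(A)\le\underline D(B)$.
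\end{lemma}

\begin{proof}
Let $0\le t<s<\overline D(A)$ be rational. If $\limsup A^s_r$ were finite, then $A^{s'}_r\to0$ for all $s'>s$, which is impossible. So $A^s_r\ge C$ along a sequence $r\to0$, and $\limsup B^t_r\ge c$. Since $B$ is graded, $\overline D(B)\ge t$. The argument for $\underline D$ is the same, with ``for all small $r$'' in place of ``along a sequence''.
\end{proof}

We use the following form of Frostman's lemma; compare \cite{FFK}.

\begin{lemma}\label{lem:frostman}
Let $f\colon X\to\R^d$ be a bounded map with $H^s_{k,n}(f(X))\ge1$. Then there is a finitely supported probability measure $\mu$ on $X$ such that $f\mu(Q)\le2^{-js}$ for all $Q\in\D_j$ and $k\le j\le n$.
\end{lemma}

\begin{proof}
Put mass $2^{-ns}$ at one point of each non-empty set $f^{-1}(Q)$, $Q\in\D_n$. For $j=n-1,\dots,k$ in turn, whenever $Q\in\D_j$ and $f^{-1}(Q)$ has mass greater than $2^{-js}$, scale the measure on this set down to mass $2^{-js}$. The final measure obeys all the required bounds, and every point of $f(X)$ lies in a cube for which the bound is an equality. The maximal such cubes are disjoint and cover $f(X)$. So the total mass is at least $H^s_{k,n}(f(X))\ge1$, and we normalize.
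\end{proof}

\subsection{Capacity dimensions}\label{sec:cap}
Let $X$ be a compact metric space. A \emph{kernel family} consists of continuous functions $\kappa_u\colon X\times X\to(0,1]$, $0<u\le1$, with
\begin{equation}\label{eq:doubling}
\kappa_u\le\kappa_{u'}\lesssim\kappa_u\qquad\text{for }u\le u'\le2u.
\end{equation}
Following \cite{Feng}, put
\[
J^s_{\Phi,r}=\sup_{\Phi(r)\le u\le r}u^{-s}\kappa_u,\qquad C^s_{\Phi,r}=\Big(\inf_{\mu\in\Prob(X)}\iint J^s_{\Phi,r}\,d\mu\,d\mu\Big)^{-1}.
\]
The family $C=(C^s_{\Phi,r})$ is graded. We set $\udim_{\kappa,\Phi}X=\overline D(C)$ and $\ldim_{\kappa,\Phi}X=\underline D(C)$.

Let $\alpha_1(T)\ge\dots\ge\alpha_d(T)$ be the singular values of $T$, and as in \cite{JPS} let
\[
Z_u(I)=\prod_{i=1}^d\min\Big\{1,\frac u{\alpha_i(T_I)}\Big\},\qquad Z_u(x\wedge x)=1.
\]
For $E\subset\Sigma$, the choice $X=\overline E$ and $\kappa_u(x,y)=Z_u(x\wedge y)$ defines the \emph{capacity dimensions} $\dim_{C,\Phi}E$. For bounded $E\subset\R^d$ and $\zeta>0$, the choice $X=\overline E$ and $\kappa_u(x,y)=\min\{1,(u/|x-y|)^\zeta\}$ defines the \emph{dimension profiles} $\dim^\zeta_\Phi E$. These agree with the quantities in \cite{Feng}.

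\subsection{Excess mass}
For a finite measure $\nu$ on $\R^d$ and $\beta>0$, define
\[
\Ex_j(\nu,\beta)=\sum_{Q\in\D_j}\max\{\nu(Q)-\beta,0\}.
\]
Clearly
\begin{equation}\label{eq:excess}
\Ex_j(\nu+\nu',\beta)\le\Ex_j(\nu,\beta)+\nu'(\R^d)\quad\text{and}\quad\Ex_j(\nu,\beta)\le\frac1\beta\sum_{Q\in\D_j}\nu(Q)^2.
\end{equation}
The next lemma is what makes our null sets independent of $\Phi$.

\begin{lemma}\label{lem:uniform}
Let $(\Omega,\PP)$ be a probability space and $X$ a compact metric space. Let $f_\omega\colon X\to\R^d$ be continuous maps, jointly measurable in $(\omega,x)$. Fix $t\ge0$ and $A,\eta>0$. Call a pair $k\le n$ \emph{regular} if some $\mu\in\Prob(X)$ satisfies
\[
\int\Ex_j(f_\omega\mu,2^{-jt})\,d\PP(\omega)\le A2^{-\eta j}\qquad\text{for }k\le j\le n.
\]
Then for $\PP$-a.e.\ $\omega$ there is $k_0$ such that $H^t_{k,n}(f_\omega(X))\ge1/2$ for all regular pairs $(k,n)$ with $k\ge k_0$.
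\end{lemma}

\begin{proof}
Let $(k,n)$ be regular, with measure $\mu$. If $\Gamma_k\cup\dots\cup\Gamma_n$ covers $f_\omega(X)$, then
\[
1\le\sum_{j=k}^n\sum_{Q\in\Gamma_j}f_\omega\mu(Q)\le\sum_{j=k}^n2^{-jt}\#\Gamma_j+\sum_{j=k}^n\Ex_j(f_\omega\mu,2^{-jt}).
\]
By Markov's inequality, the set $G_{k,n}=\{\omega:H^t_{k,n}(f_\omega(X))<1/2\}$ has outer measure at most $2A\sum_{j\ge k}2^{-\eta j}$.

For fixed $k$, the sets $G_{k,n}$ increase with $n$. So their union over all $n$ for which $(k,n)$ is regular obeys the same bound. This bound is summable in $k$, and the Borel--Cantelli lemma applies.
\end{proof}

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

We first turn $\Kak p$ into a statement about measures.

\begin{lemma}\label{lem:kakeya}
Assume $\Kak p$ and let $\eps>0$. There are $A,\eta>0$ with the following property. Let $\mu$ be a finite measure on a finite set $X$, and let $u,v\colon X\to\R^p$ satisfy $|u|,|v|\le1/10$. If $j\ge0$, $\beta>0$ and $v\mu(Q)\le\beta$ for all $Q\in\D_j$, then
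\[
\int_0^{1/4}\Ex_j\big((u+\tau v)\mu,\,2^{\eps j}\beta\big)\,d\tau\le A2^{-\eta j}\mu(X).
\]
\end{lemma}

\begin{proof}
By homogeneity, assume $\mu(X)=1$. Put $\delta=2^{-j}$, and let $M$ and $\delta_0$ be given by $\Kak p$ for $\eps/2$. The integral is at most $1$, so we may assume $\delta<\min\{\delta_0,1/4\}$.

Let $W_\tau$ be the union of the cubes $Q\in\D_j$ with $(u+\tau v)\mu(Q)>\delta^{-\eps}\beta$. There are at most $\delta^\eps/\beta$ such cubes. Put
\[
R_x=\{\tau\in[0,1/4]:u(x)+\tau v(x)\in W_\tau\},\qquad\lambda=\int\Leb^1(R_x)\,d\mu(x).
\]
The integral in the lemma is at most $\int_0^{1/4}(u+\tau v)\mu(W_\tau)\,d\tau=\lambda$. We may assume $\lambda>0$.

Since $\Leb^1(R_x)\le1/4$, the set $X'=\{x:\Leb^1(R_x)\ge\lambda/2\}$ has $\mu(X')\ge\lambda$. Hence $v(X')$ meets at least $\lambda/\beta$ cubes of $\D_j$. Choose $X''\subset X'$ with $\#X''\gtrsim\lambda/\beta$ such that the points $v(x)$, $x\in X''$, are $10\delta$-separated.

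For $x\in X''$, let $\mathsf T_x\subset\R\times\R^p$ be the $\delta$-tube around the unit segment with midpoint $(0,u(x))$ and direction $(1,v(x))$. These tubes lie in the unit ball and have $\delta$-separated directions. The set
\[
Y(\mathsf T_x)=\{(\tau,z):\tau\in R_x,\ |z-u(x)-\tau v(x)|<\delta\}
\]
is contained in $\mathsf T_x$ and has measure $\gtrsim\lambda\delta^p\approx\lambda\Leb^{p+1}(\mathsf T_x)$.

The slice of $\bigcup_xY(\mathsf T_x)$ at height $\tau$ lies in the $\delta$-neighbourhood of $W_\tau$, which has measure $\lesssim\delta^{p+\eps}/\beta$. Therefore $\Kak p$ gives
\[
\delta^{\eps/2}\lambda^M\cdot\frac\lambda\beta\,\delta^p\lesssim\Leb^{p+1}\Big(\bigcup_{x\in X''}Y(\mathsf T_x)\Big)\lesssim\frac{\delta^{p+\eps}}\beta.
\]
Thus $\lambda\lesssim\delta^\eta$ with $\eta=\eps/(2M+2)$.
\end{proof}

From now on in this section, assume the hypothesis of Theorem~\ref{thm:max}, and let $p_l=\dim V_l$. Conjugate by a linear isomorphism that maps each $V_l$ isometrically onto the $l$-th factor of $\R^{p_1}\times\dots\times\R^{p_q}$. This preserves dimensions and null sets of translations, and it makes the $T_i$ block diagonal contractions. Grouping the coordinates of $\ba$ by blocks, we have
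\[
\ba=(\ba^1,\dots,\ba^q),\qquad\pia=(\pi_1^{\ba^1},\dots,\pi_q^{\ba^q}),
\]
where $\pi_l^z\colon\Sigma\to\R^{p_l}$ depends linearly on $z\in\R^{p_lm}$. Fix $\rho>0$ such that $|\pi_l^z|\le1/10$ whenever $|z|\le2\rho$. Let $\Omega_l=\{z\in\R^{p_lm}:|z|\le\rho\}$, and let $\PP=\PP_1\times\dots\times\PP_q$ be normalized Lebesgue measure on $\Omega=\Omega_1\times\dots\times\Omega_q$.

\begin{proposition}\label{prop:transfer}
For every $\eps>0$ there are $A,\eta>0$ such that, for all $\bb\in\Omega$, all finitely supported $\mu\in\Prob(\Sigma)$, all $j\ge0$ and all $\beta>0$,
\[
\int\Ex_j(\pia\mu,2^{q\eps j}\beta)\,d\PP(\ba)\le\Ex_j(\pib\mu,\beta)+A2^{-\eta j}.
\]
\end{proposition}

\begin{proof}
For $\bc\in\Omega$, let $\bc[l,z]$ be $\bc$ with its $l$-th block replaced by $z$. We claim that there are $A',\eta>0$ such that
\begin{equation}\label{eq:oneblock}
\int\Ex_j(\pi^{\bc[l,z]}\mu,2^{\eps j}\beta)\,d\PP_l(z)\le\Ex_j(\pi^{\bc}\mu,\beta)+A'2^{-\eta j}
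\end{equation}
for all $l$, $\bc$, $\mu$, $j$ and $\beta$. The proposition follows by applying \eqref{eq:oneblock} for $l=1,\dots,q$ in turn, with $\bc=(\ba^1,\dots,\ba^{l-1},\bb^l,\dots,\bb^q)$ and with $2^{(l-1)\eps j}\beta$ in place of $\beta$.

To prove the claim, scale $\mu$ down to mass $\beta$ on each set $(\pi^{\bc})^{-1}(Q)$, $Q\in\D_j$, whose mass exceeds $\beta$. The resulting measure $\mu'$ satisfies $\pi^{\bc}\mu'(Q)\le\beta$ for all $Q\in\D_j$, and the mass removed is $\Ex_j(\pi^{\bc}\mu,\beta)$. By \eqref{eq:excess}, it suffices to prove $\int g\,d\PP_l\lesssim2^{-\eta j}$, where
\[
g(z)=\Ex_j(\pi^{\bc[l,z]}\mu',2^{\eps j}\beta).
\]

Let $v=\pi_l^{\bc^l}$, and let $w\colon\Sigma\to\R^{d-p_l}$ consist of the other coordinates of $\pi^{\bc}$. For each dyadic cube $P\subset\R^{d-p_l}$ of side $2^{-j}$, let $\mu_P$ be the restriction of $\mu'$ to $w^{-1}(P)$. (If $q=1$, there is a single measure $\mu_P=\mu'$.) Then $v\mu_P$ gives mass at most $\beta$ to each dyadic cube of side $2^{-j}$ in $\R^{p_l}$. By linearity,
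\[
g(z+\tau\bc^l)=\sum_P\Ex_j\big((\pi_l^z+\tau v)\mu_P,\,2^{\eps j}\beta\big).
\]
Apply Lemma~\ref{lem:kakeya} to each $\mu_P$ and sum over $P$. This gives
\[
\int_0^{1/4}g(z+\tau\bc^l)\,d\tau\lesssim2^{-\eta j}\qquad\text{for }|z|\le2\rho.
\]
For each $\tau\in[0,1/4]$ we have $\Omega_l\subset\{z+\tau\bc^l:|z|\le2\rho\}$. Hence
\[
\int_{\Omega_l}g(z)\,dz\le4\int_{|z|\le2\rho}\int_0^{1/4}g(z+\tau\bc^l)\,d\tau\,dz\lesssim2^{-\eta j},
\]
which proves \eqref{eq:oneblock}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}(i)]
Since $\pib(E)\subset\pib(\overline E)\subset\overline{\pib(E)}$, we may assume that $E$ is compact. Fix rationals $0\le t<s$, and let $A$ and $\eta$ be given by Proposition~\ref{prop:transfer} for $\eps=(s-t)/q$.

Suppose that $H^s_{k,n}(\pib(E))\ge1$ for some $\bb\in\Omega$. Lemma~\ref{lem:frostman} gives a finitely supported $\mu\in\Prob(E)$ with $\Ex_j(\pib\mu,2^{-js})=0$ for $k\le j\le n$. By Proposition~\ref{prop:transfer},
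\[
\int\Ex_j(\pia\mu,2^{-jt})\,d\PP(\ba)\le A2^{-\eta j}\qquad\text{for }k\le j\le n.
\]
So $(k,n)$ is regular for the maps $\pia\colon E\to\R^d$, with constants independent of $\bb$.

By Lemma~\ref{lem:uniform}, there is a set $\Omega'\subset\Omega$ of full measure with the following property. For every $\ba\in\Omega'$ and all rationals $0\le t<s$, there is $k_0$ such that
\begin{equation}\label{eq:dominate}
H^s_{k,n}(\pib(E))\ge1\ \Longrightarrow\ H^t_{k,n}(\pia(E))\ge\tfrac12\qquad\text{for all }\bb\in\Omega,\ n\ge k\ge k_0.
\end{equation}
Together with \eqref{eq:dyadic} and Lemma~\ref{lem:compare}, this shows that $\dim_\Phi\pib(E)\le\dim_\Phi\pia(E)$ for all $\ba\in\Omega'$, all $\bb\in\Omega$ and all $\Phi$.

Multiplying a translation vector by a positive number only dilates the image of $E$. So the inequality holds for all $\bb\in\R^{dm}$ and all $\ba\in\bigcup_{N\ge1}N\Omega'$, which is a set of full measure in $\R^{dm}$.
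\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}(ii)]
Let $\dim$ be $\dimH$ or $\dimP$, and fix rationals $0\le t<s<\sup_{\bb}\dim\pib(E)$. By scaling, it is enough to show that $\dim\pia(E)\ge t$ for a.e.\ $\ba\in\Omega$. Choose $\bb\in\Omega$ and $s_1$ with $s<s_1<\dim\pib(E)$.

An analytic set in $\R^d$ of infinite $s_1$-dimensional Hausdorff (respectively packing) measure contains a compact set of positive finite measure, by \cite{Dav} (respectively \cite{JP}). Let $F\subset\pib(E)$ be such a set, and let $\nu$ be the restriction of that measure to $F$. The Jankov--von Neumann theorem \cite[Theorem~18.1]{Kec} gives a $\nu$-measurable map $g\colon F\to E$ with $\pib\circ g=\mathrm{id}$. By Lusin's theorem, $g$ is continuous on a compact set $F'\subset F$ with $\nu(F')>0$. Replace $F'$ by the support of $\nu|_{F'}$. Then every non-empty relatively open subset of $F'$ has dimension at least $s_1$. The set $E'=g(F')\subset E$ is compact, and $\pib\colon E'\to F'$ is a homeomorphism.

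\emph{Hausdorff dimension.} Since $F'$ has infinite $s$-dimensional Hausdorff measure, $H^s_{k,n}(\pib(E'))\ge1$ for all large $k$ and all $n\ge k$. Apply \eqref{eq:dominate} to $E'$. For a.e.\ $\ba\in\Omega$ there is $k$ with $H^t_{k,n}(\pia(E'))\ge1/2$ for every $n\ge k$. Any cover of the compact set $\pia(E')$ by open sets of diameter less than $2^{-k}$ has a finite subcover. That subcover can be replaced by dyadic cubes of finitely many levels $j\ge k$, at the cost of a bounded factor in the sum. So $\pia(E')$ has positive $t$-dimensional Hausdorff measure.

\emph{Packing dimension.} If a cylinder $[I]$ meets $E'$, then $\pib(E'\cap[I])$ is relatively open in $F'$, so its upper box dimension is at least $s_1$. Apply part (i) with $\Phi(r)=r$ to these countably many sets. For a.e.\ $\ba$, every $\pia(E'\cap[I])$ has upper box dimension at least $s_1$. Each non-empty relatively open subset of $\pia(E')$ contains one of these sets. By Baire's theorem, any countable cover of $\pia(E')$ by closed sets therefore has a member of upper box dimension at least $s_1$. Hence $\dimP\pia(E')\ge s_1>t$.
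\end{proof}

\section{Proof of Theorem \ref{thm:cap}}\label{sec:capproof}

We first reduce capacity formulas to two estimates at a single scale. Each scale pays its own loss, instead of all scales paying a common factor $\log(1/\Phi(r))$. This is why \eqref{eq:growth} is not needed. For a kernel family on $X$, write
\[
\mathcal I_j(\mu)=\iint\kappa_{2^{-j}}\,d\mu\,d\mu.
\]

\begin{proposition}\label{prop:abstract}
Let $\kappa$ be a kernel family on a compact metric space $X$.
\begin{enumerate}[(i)]
\item Let $f\colon X\to\R^d$ be continuous. Suppose that for every $\eps>0$,
\begin{equation}\label{eq:U}
\mathcal I_j(\mu)\lesssim_\eps2^{\eps j}\max_{Q\in\D_j}f\mu(Q)\qquad\text{for }j\ge0,\ \mu\in\Prob(X).
\end{equation}
Then $\dim_\Phi f(X)\le\dim_{\kappa,\Phi}X$ for all $\Phi$.
\item Let $f_\omega$ be as in Lemma~\ref{lem:uniform}. Suppose that for every $\eps>0$,
\begin{equation}\label{eq:L}
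\int\sum_{Q\in\D_j}f_\omega\mu(Q)^2\,d\PP(\omega)\lesssim_\eps2^{\eps j}\,\mathcal I_j(\mu)\qquad\text{for }j\ge0,\ \mu\in\Prob(X).
\end{equation}
Then for $\PP$-a.e.\ $\omega$, $\dim_\Phi f_\omega(X)\ge\dim_{\kappa,\Phi}X$ for all $\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix rationals $0\le t<s$ and put $\eps=(s-t)/2$.

(i) Suppose that $H^s_{k_r,n_r}(f(X))\ge1$, and take $\mu$ from Lemma~\ref{lem:frostman}. Since $\kappa_u$ increases with $u$, we have $J^t_{\Phi,r}\le\sum_{j=k_r}^{n_r}2^{(j+1)t}\kappa_{2^{-j}}$. By \eqref{eq:U},
\[
\iint J^t_{\Phi,r}\,d\mu\,d\mu\lesssim\sum_{j\ge0}2^{jt}\,2^{\eps j}\,2^{-js}\lesssim1.
\]
So $C^t_{\Phi,r}\gtrsim1$, and we conclude by \eqref{eq:dyadic} and Lemma~\ref{lem:compare}.

(ii) Suppose that $C^s_{\Phi,r}\ge2$, and choose $\mu$ with $\iint J^s_{\Phi,r}\,d\mu\,d\mu\le1$. Each $j$ with $k_r\le j\le n_r$ is the level of some $u\in[\Phi(r),r]$. By \eqref{eq:doubling}, $2^{js}\kappa_{2^{-j}}\lesssim u^{-s}\kappa_u\le J^s_{\Phi,r}$, so $\mathcal I_j(\mu)\lesssim2^{-js}$. Now \eqref{eq:excess} and \eqref{eq:L} give
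\[
\int\Ex_j(f_\omega\mu,2^{-jt})\,d\PP(\omega)\lesssim2^{jt}\,2^{\eps j}\,2^{-js}=2^{-\eps j}.
\]
Thus $(k_r,n_r)$ is regular, with constants independent of $\Phi$ and $r$. By Lemma~\ref{lem:uniform}, outside a null set that does not depend on $\Phi$, the inequality $C^s_{\Phi,r}\ge2$ implies $H^t_{k_r,n_r}(f_\omega(X))\ge1/2$ for small $r$. Take the union of these null sets over $s$ and $t$, and apply \eqref{eq:dyadic} and Lemma~\ref{lem:compare}.
\end{proof}

In the rest of this section, $X=\overline E$ and $\kappa_u(x,y)=Z_u(x\wedge y)$. Put $r_i=\|T_i\|$, $r_-=\min_ir_i$ and $r_+=\max_ir_i$. Given $j\ge0$, let $u=2^{-j}$, and let $N$ be the least positive integer with $r_+^N\le u$. Then $N\lesssim j+1$, and $Z_u(I)=1$ for all words $I$ of length at least $N$.

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{thm:cap}(i)]
Fix $\ba$; constants may depend on it. Let $\mu\in\Prob(X)$ and $\beta=\max_{Q\in\D_j}\pia\mu(Q)$. The set $\pia([I])$ lies in an ellipsoid with semi-axes $\lesssim\alpha_i(T_I)$, so it meets $\lesssim1/Z_u(I)$ cubes of $\D_j$, as in \cite[Lemma~3.2]{FLM}. Hence $Z_u(I)\mu([I])\lesssim\beta$ for every word $I$. For every $x$ it follows that
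\[
\int Z_u(x\wedge y)\,d\mu(y)\le\sum_{h=0}^NZ_u(x|h)\,\mu([x|h])\lesssim(j+1)\beta.
\]
This gives \eqref{eq:U}, and Proposition~\ref{prop:abstract}(i) applies.
\end{proof}

\subsection{Lower bound}
Assume now that $r_i+r_{i'}\le1$ for all $i\ne i'$. Transversality can fail: if $T_1=T_2=\frac12\mathrm{Id}$, then $1222\cdots$ and $2111\cdots$ have the same image for every $\ba$. The next lemma shows that it can fail badly only when the first two letters of $x$ take a long time to recur. Its first step, inequality \eqref{eq:gap}, is a variant of the usual argument for the strict case \cite{Fal,Sol,BSS}.

\begin{lemma}\label{lem:endpoint}
There is $c_0>0$ with the following property. Let $x,y\in\Sigma$ satisfy $x_1\ne y_1$, and suppose that $x_nx_{n+1}=x_1x_2$ for some $n\ge2$. Then all $d$ singular values of the linear map $D\colon\R^{dm}\to\R^d$, $D\ba=\pia(x)-\pia(y)$, are at least $c_0r_-^n$.
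\end{lemma}

\begin{proof}
Let $e\in\R^d$ be a unit vector, and write $i=x_1$ and $i'=y_1$. Put $e_i=e$, $e_{i'}=-e$, and $e_l=0$ for all other letters. Let $a_l=(1-r_l)e_l$. Since $|\ba|\le2$, it suffices to prove $\langle D\ba,e\rangle\gtrsim r_-^n$.

Each map $z\mapsto T_lz+a_l$ preserves the closed unit ball, so $|\pia|\le1$ on $\Sigma$. Put $z_h=\pia(\sigma^hx)$, so that $z_{h-1}=a_{x_h}+T_{x_h}z_h$. We have
\[
\langle\pia(x),e\rangle=1-r_i+\langle T_iz_1,e\rangle,\qquad\langle\pia(y),e\rangle\le-1+2r_{i'}\le1-2r_i.
\]
Therefore
\begin{equation}\label{eq:gap}
\langle D\ba,e\rangle\ge\Delta:=r_i+\langle T_iz_1,e\rangle\ge0.
\end{equation}
Let $\Delta'=\Delta r_-^{-n}$. We must bound $\Delta'$ from below.

From $r_i|z_1|\ge r_i-\Delta$ we get $1-|z_1|\le\Delta/r_i$. From $|z_{h-1}|\le1-r_{x_h}+r_{x_h}|z_h|$ we get $1-|z_h|\le(1-|z_{h-1}|)/r_{x_h}$. So
\[
1-|z_h|\le\Delta'\qquad\text{for }1\le h\le n.
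\]
Let $2\le h\le n+1$, and write $l=x_h$ and $w=T_lz_h/r_l$. Then $|w|\le1$ and $z_{h-1}=(1-r_l)e_l+r_lw$. Hence
\[
|z_{h-1}|^2=(1-r_l)|e_l|^2+r_l|w|^2-r_l(1-r_l)|e_l-w|^2\le1-r_l(1-r_l)|e_l-w|^2.
\]
Since $1-|z_{h-1}|^2\le2\Delta'$, we obtain $|w-e_l|\le C\sqrt{\Delta'}$, where $C$ depends only on $r_1,\dots,r_m$. Consequently
\begin{equation}\label{eq:rigid}
|z_{h-1}-e_{x_h}|\le C\sqrt{\Delta'},\qquad|T_{x_h}z_h-r_{x_h}e_{x_h}|\le C\sqrt{\Delta'}\qquad\text{for }2\le h\le n+1.
\end{equation}

Since $x_2=x_{n+1}$, the first estimate in \eqref{eq:rigid} gives $|z_1-z_n|\le2C\sqrt{\Delta'}$. Since $x_n=i$, the second gives $|T_iz_n-r_ie|\le C\sqrt{\Delta'}$. Substituting in the definition of $\Delta$, we find
\[
\Delta'\ge\Delta\ge2r_i-3C\sqrt{\Delta'}.
\]
This forces $\Delta'\gtrsim1$.
\end{proof}

We now split $\Sigma$ into subexponentially many pieces, in each of which Lemma~\ref{lem:endpoint} applies to every relevant pair.

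\begin{proposition}\label{prop:energy}
Let $B_\rho$ be the closed ball of radius $\rho>0$ about $0$ in $\R^{dm}$. For every $\eps>0$,
\[
\int_{B_\rho}\sum_{Q\in\D_j}\pia\mu(Q)^2\,d\ba\lesssim_{\rho,\eps}2^{\eps j}\,\mathcal I_j(\mu)\qquad\text{for }j\ge0,\ \mu\in\Prob(\Sigma).
\]
\end{proposition}

\begin{proof}
Let $L=\lceil\sqrt N\rceil$. Say that a position $h\in\{1,\dots,N\}$ is \emph{isolated} for $x$ if $x_{h+l}x_{h+l+1}\ne x_hx_{h+1}$ for all $1\le l\le L$. Two isolated positions carrying the same two-letter word are more than $L$ apart. So $x$ has at most $m^2(\sqrt N+1)$ isolated positions.

Define the \emph{type} of $x$ to be the set $\{(h,x_h):h\text{ is isolated for }x\}$. The types partition $\Sigma$ into unions of cylinders $\Sigma_1,\dots,\Sigma_P$, where
\[
P\le(mN+1)^{m^2(\sqrt N+1)}.
\]
We claim that, if $x$ and $y$ have the same type, then
\begin{equation}\label{eq:trans}
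\Leb^{dm}\{\ba\in B_\rho:|\pia(x)-\pia(y)|\le\sqrt d\,u\}\lesssim_\rho r_-^{-dL}\,Z_u(x\wedge y).
\end{equation}
If $x|N=y|N$, then $Z_u(x\wedge y)=1$ and this is trivial. Otherwise $x$ and $y$ first differ at a position $h\le N$. This position is not isolated for $x$, because otherwise $(h,x_h)$ would belong to the type of $y$, giving $x_h=y_h$.

So Lemma~\ref{lem:endpoint} applies to $\sigma^{h-1}x$ and $\sigma^{h-1}y$ with some $n\le L+1$. Let $D$ be the corresponding linear map and let $I=x\wedge y$. Then $\pia(x)-\pia(y)=T_ID\ba$. The image of $\Leb^{dm}|_{B_\rho}$ under $D$ has density $\lesssim_\rho r_-^{-dL}$, and it is supported in a ball $\{|z|\le R\}$ with $R\lesssim\rho$. Moreover,
\[
\Leb^d\{z:|z|\le R,\ |T_Iz|\le\sqrt d\,u\}\lesssim\prod_{i=1}^d\min\Big\{R,\frac{\sqrt d\,u}{\alpha_i(T_I)}\Big\}\lesssim_\rho Z_u(I),
\]
as in \cite{JPS}. This proves \eqref{eq:trans}.

Let $\mu_l$ be the restriction of $\mu$ to $\Sigma_l$. By the Cauchy--Schwarz inequality,
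\[
\sum_{Q\in\D_j}\pia\mu(Q)^2\le P\sum_{l=1}^P\sum_{Q\in\D_j}\pia\mu_l(Q)^2\le P\sum_{l=1}^P(\mu_l\times\mu_l)\{(x,y):|\pia(x)-\pia(y)|\le\sqrt d\,u\}.
\]
By Fubini's theorem and \eqref{eq:trans}, the integral in the proposition is $\lesssim_\rho Pr_-^{-dL}\mathcal I_j(\mu)$. Finally,
\[
\log(Pr_-^{-dL})\lesssim\sqrt{j+1}\,\log(j+2),
\]
so $Pr_-^{-dL}\lesssim_\eps2^{\eps j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cap}(ii)]
Proposition~\ref{prop:energy} verifies \eqref{eq:L} for normalized Lebesgue measure on $B_\rho$. Apply Proposition~\ref{prop:abstract}(ii) for $\rho=1,2,\dots$, and combine the result with part (i).
\end{proof}

\section{Orthogonal projections and fractional Brownian images}\label{sec:other}

\begin{proof}[Proof of Theorem \ref{thm:other}]
Let $X=\overline E$. We treat both parts together, with $\alpha=1$ and $f_\omega=P_V$ in (i), and with $f_\omega=B_\alpha$ in (ii). Take
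\[
\kappa_u(x,y)=\min\{1,(u/|x-y|^\alpha)^p\}.
\]
The substitution $u'=u^{1/\alpha}$ shows that $\dim_{\kappa,\Phi}X=\frac1\alpha\dim^{\alpha p}_{\Phi_\alpha}E$. It remains to check the two hypotheses of Proposition~\ref{prop:abstract}.

We have $\PP\{|f_\omega(x)-f_\omega(y)|\le u\}\lesssim\kappa_u(x,y)$. For projections this is \cite[Lemma~3.11]{Mat95}. For $B_\alpha$ it holds because $B_\alpha(x)-B_\alpha(y)$ is Gaussian with covariance $|x-y|^{2\alpha}\mathrm{Id}$. Fubini's theorem then gives \eqref{eq:L}.

Every $P_V$, and almost every $B_\alpha$ \cite[Chapter~18]{Kah}, is H\"older continuous on $X$ of every order less than $\alpha$ and takes values in a $p$-dimensional space. Fix such a map $f$ and $0<\eps<1$. Let $u=2^{-j}$ and $\beta=\max_{Q\in\D_j}f\mu(Q)$, and put $R_h=(2^hu)^{1/\alpha}$ for $h\ge0$. For $x\in X$, the set $f(X\cap B(x,R_h))$ has diameter
\[
\lesssim R_h^{\alpha(1-\eps)}\le2^h2^{\eps j}u.
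\]
Hence $\mu(B(x,R_h))\lesssim2^{hp}2^{\eps pj}\beta$. For $h\ge1$, we have $\kappa_u(x,\cdot)\le2^{-(h-1)p}$ outside $B(x,R_{h-1})$. Also $X\subset B(x,R_h)$ for some $h\lesssim j+1$. Summing over annuli gives
\[
\int\kappa_u(x,y)\,d\mu(y)\lesssim(j+1)2^{\eps pj}\beta.
\]
Since $\eps$ is arbitrary, \eqref{eq:U} holds.
\end{proof}

\section{Final remarks}

We first show that the norm condition in Theorem~\ref{thm:cap}(ii) cannot be relaxed.

\begin{proposition}\label{prop:sharp}
Let $d\ge2$, and let $r_1,\dots,r_m\in(0,1)$ satisfy $r_1+r_2>1$. Take $T_i=r_i\mathrm{Id}$ and $E=\{1,2\}^{\mathbb N}$. Then $\udim_\Phi\pia(E)\le1<\ldim_{C,\Phi}E$ for every $\ba$ and every $\Phi$.
\end{proposition}

\begin{proof}
The set $\pia(E)$ lies on a line through the fixed points of the first two maps, which gives the first inequality.

Let $s>1$ solve $r_1^s+r_2^s=1$, and let $1<t<\min\{s,d\}$. Let $\mu$ be the Bernoulli measure on $E$ with weights $r_1^s$ and $r_2^s$. Writing $r_I=\|T_I\|$, we have $u^{-t}Z_u(I)\le r_I^{-t}$ for all $u$. Hence
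\[
\iint J^t_{\Phi,r}\,d\mu\,d\mu\le\sum_Ir_I^{-t}\mu([I])^2=\sum_{h\ge0}(r_1^{2s-t}+r_2^{2s-t})^h<\infty.
\]
So $C^t_{\Phi,r}$ is bounded below, and $\ldim_{C,\Phi}E\ge t$.
\end{proof}

Next we show that Theorem~\ref{thm:max} contains the Kakeya conjecture. A \emph{Besicovitch set} is a compact set containing a unit segment in every direction.

\begin{proposition}\label{prop:converse}
Let $d\ge2$ and $m=d^2+2$. There are contracting similarity matrices $T_1,\dots,T_m$ on $\R^d$ with the following property. Let $\dim$ be the Hausdorff dimension or the lower box dimension. Suppose that, for every compact $E\subset\Sigma$, $\dim\pia(E)=\sup_{\bb}\dim\pib(E)$ for a.e.\ $\ba$. Then $\dim B=d+1$ for every Besicovitch set $B\subset\R^{d+1}$.
\end{proposition}

\begin{proof}
Let $p=d^2$. The signed permutation matrices span the space of $d\times d$ matrices. So that space has a basis $G_1,\dots,G_p$ of orthogonal matrices with $G_p=\mathrm{Id}$. Put $G_0=\mathrm{Id}$ and $\lambda=2^{-1/(2p)}$, and define
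\[
T_1=T_2=\lambda\,\mathrm{Id},\qquad T_{l+2}=\lambda\,G_{l-1}^{-1}G_l\quad(1\le l\le p).
\]
Let $\Sigma'\subset\Sigma$ be the compact set of infinite concatenations of blocks
\[
3\ \xi_{h,1}\ 4\ \xi_{h,2}\ \cdots\ (p+2)\ \xi_{h,p}\qquad(h=0,1,2,\dots),
\]
with $\xi_{h,l}\in\{1,2\}$. The word preceding the letter $\xi_{h,l}$ has matrix $2^{-h}\lambda^{2l-1}G_l$. Let $x^0$ be the sequence with all $\xi_{h,l}=1$. For $x\in\Sigma'$, \eqref{eq:coding} gives
\[
\pia(x)=\pia(x^0)+U(x)(a_2-a_1),\qquad U(x)=\sum_{l=1}^p\lambda^{2l-1}\Big(\sum_{h\ge0}2^{-h}(\xi_{h,l}-1)\Big)G_l.
\]
The inner sums range independently over $[0,2]$. So the continuous map $U$ sends $\Sigma'$ onto a set of matrices with an interior point $U_0$.

Let $B\subset\R\times\R^d$ be a Besicovitch set. For an interval $J=[i/4,(i+1)/4]$ with $i\in\mathbb Z$, consider the compact set
\[
F_J=\{(u,v)\in\R^d\times\R^d:|v|\le1,\ (\tau,u+\tau v)\in B\text{ for all }\tau\in J\}.
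\]
A unit segment in direction $(1,v)$ with $|v|\le1$ projects onto an interval of the first axis containing some $J$. So we can fix $J$ such that $\{v:(u,v)\in F_J\text{ for some }u\}$ has positive $\Leb^d$-measure.

Let $[u,v]$ be the $d\times d$ matrix with columns $u,v,0,\dots,0$. For small $c>0$, the compact set $\mathcal M=\{U_0+c[u,v]:(u,v)\in F_J\}$ lies in $U(\Sigma')$. Put $E=U^{-1}(\mathcal M)$. Writing $a_2-a_1=(w_1,\dots,w_d)$, we see that $\pia(E)$ is a translate of
\[
\{c(w_1u+w_2v):(u,v)\in F_J\}.
\]
For $(w_1,w_2)=(0,1)$ this set has positive measure. By hypothesis it therefore has dimension $d$ for a.e.\ $(w_1,w_2)$. Taking $\tau=w_2/w_1$, we conclude that the slice $B_\tau=\{z:(\tau,z)\in B\}$ has dimension $d$ for a.e.\ $\tau\in J$.

For the Hausdorff dimension, the slicing inequality \cite[Theorem~7.7]{Mat95} now gives $\dimH B=d+1$. For the lower box dimension, let $F^{(\delta)}$ denote the $\delta$-neighbourhood of $F$. For each $\eps>0$, Fatou's lemma gives
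\[
\liminf_{\delta\to0}\delta^{-\eps}\Leb^{d+1}(B^{(\delta)})\ge\int_J\liminf_{\delta\to0}\delta^{-\eps}\Leb^d(B_\tau^{(\delta)})\,d\tau=\infty.
\]
So the lower box dimension of $B$ is $d+1$.
\end{proof}

Outside the range of Theorem~\ref{thm:cap}(ii), we identify the typical dimension only as a maximum over translations. We do not know an expression for it in terms of $E$ and the matrices comparable to the capacity formula.

\end{document}
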